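\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\e}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Limit measures of the first eigenfunction and selection of the recurrent components of a dynamical system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the limits, as $\e\to0$, of the weighted first eigenfunction of $-\e\Delta+b+c$ on a closed Riemannian manifold. The recurrent set of $b$ may contain normally hyperbolic quasi-periodic tori of any dimension. We assume neither a compatibility between $b$ and the metric nor a small divisor condition. On each torus a limit is a conformal measure multiplied by an explicit function. It is unique up to its mass if the torus is Diophantine or has dimension at most two. In every higher dimension uniqueness can fail, even for analytic data. It is absolutely continuous for all $c$ exactly in the Diophantine case.

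For points, cycles and Diophantine tori we also answer the question of Holcman and Kupka on the limiting weights. Each component has an eigenvalue series in powers of $\e$, and only the components with the smallest series carry mass, whatever their dimension. If there are several, then after a generic flat perturbation of $c$ every distribution of the mass among them occurs in the limit.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a particle which is driven by a vector field and a weak noise, and is killed at a rate depending on its position. Its chance of surviving for a long time depends on the starting point through the first eigenfunction of the generator. As the noise disappears, the recurrent components of the field compete for this eigenfunction. We ask which components win, in what proportions, and how the mass is spread along each of them.

\subsection{The eigenvalue problem}

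Let $(V,g)$ be a closed connected Riemannian manifold of dimension $m$, let $b$ be a vector field with flow $\varphi_t$, and let $c$ be a function. All data are $C^\infty$. Vector fields act on functions as derivations, and $\Delta=\dv\nabla$. The first eigenpair is defined by
\[
L_\e u_\e:=-\e\Delta u_\e+bu_\e+cu_\e=\lambda_\e u_\e,\qquad u_\e>0 .
\]
Following Holcman and Kupka \cite{HK1,HK}, we fix a Lyapunov function $\LL$ and study the probability measures
\[
\mu_\e=\frac{e^{-\LL/\e}u_\e^2\,dV_g}{\int_V e^{-\LL/\e}u_\e^2\,dV_g}.
\]
A \emph{limit measure} is a weak limit of $\mu_\e$ along a sequence $\e\to0$.

\subsection{Earlier work on the first eigenvalue}

For hyperbolic recurrent sets, Kifer \cite{Ki} expressed the limit of $\lambda_\e$ as a topological pressure. When $b$ is a gradient the problem is conjugate to a self-adjoint one, and complete expansions at critical points belong to the theory of multiple wells \cite{HS}. For recent work on the gradient case see \cite{XZ}, and also \cite{Zh}, where $\lambda_\e$ is shown to diverge for a drift which is only Lipschitz.

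\subsection{Earlier work on the first eigenfunction}

The main theorem of \cite{HK} concerns recurrent sets made of points, cycles and Diophantine two-dimensional tori. It assumes that the transverse linearization is constant in an orthonormal frame, with orthogonal stable and unstable spaces. It states that limit measures live on the components which attain the pressure and have explicit densities there. That paper leaves open the values and the uniqueness of the weights, the expansion of $\lambda_\e$, and the cases of higher dimension and of positive entropy.

Piatnitski, A.~Rybalko and V.~Rybalko \cite{PR,PRR} identified the limit of $-\e\log u_\e$ in boundary value problems with hyperbolic points and cycles. They need no orthogonality, but they assume that a single component attains the pressure. Liu \cite{Liu} obtains such a result for one-dimensional cooperative systems, again with a single optimal class. These logarithmic limits do not give the distribution of the mass along a component, and they do not decide ties.

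Informally, our main result is the following.

\medskip
\noindent\textbf{\emph{Along a torus, the shape of a limit measure is governed by a transport equation for measures, for every metric and every irrational frequency. Among Diophantine components, the mass goes to those with the smallest eigenvalue series, and the jets of the data impose no further restriction on the weights.}}

\subsection{Notations and assumptions}

We are given a disjoint union $R=K_1\cup\dots\cup K_n$ of compact invariant sets, called the components, and we assume the following.

\medskip
\noindent I) Each component $K$ is of one of two types.
\begin{itemize}
\item[(a)] A \emph{torus}: an embedded $\T^d=\mathbb R^d/\mathbb Z^d$, $0\le d\le m$, on which $b=\omega\cdot\partial_\theta$, with $k\cdot\omega\neq0$ for $k\in\mathbb Z^d\setminus0$. The linearized flow $\Phi_t$ on $N=T_KV/TK$ has a continuous invariant splitting $N^s\oplus N^u$, with uniform exponential contraction and expansion. Hyperbolic points and cycles are the cases $d=0,1$.
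\item[(b)] A \emph{basic set} which is not a point or a cycle, that is, a locally maximal transitive hyperbolic set.
\end{itemize}
A torus is \emph{Diophantine} if $|k\cdot\omega|\ge C^{-1}|k|^{-C}$ for some $C$ and all $k\ne0$. Points and cycles are Diophantine.

\medskip
\noindent II) For a function $\ell$ put $\Psi_\ell=\frac12b\ell-\frac14|\nabla\ell|^2$. The smooth function $\LL$ satisfies $\Psi_\LL\geq0$ on $V$, $\Psi_\LL>0$ outside $R$, and $\Psi_\LL\ge C^{-1}\dist(\cdot,K)^2$ near each torus $K$.

\medskip
Such an $\LL$ exists whenever $R$ is the chain recurrent set (see the Appendix). Every component is the forward limit set of one of its points, so a continuous function which is monotone along orbits is constant on it. In particular $\LL$ is constant on each component, and $\nabla\LL=0$ there.

\subsubsection*{The pressure}

For an invariant probability $\nu$ on $K$, let $h_\nu$ be its entropy and $\chi^-(\nu)$ the mean of the sum of the absolute values of its negative Lyapunov exponents. Put
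\[
\lambda_K=\min_\nu\Big(\int c\,d\nu+\chi^-(\nu)-h_\nu\Big),\qquad \lambda_*=\min_i\lambda_{K_i}.
\]
Thus $-\lambda_K$ is a topological pressure. On a torus, $\lambda_K=\int c\,d\theta+\chi^-(d\theta)$. We call $K$ \emph{optimal} if $\lambda_K=\lambda_*$. For components of type (b), and only for these, we use Kifer's theorem \cite{Ki}: the first Dirichlet eigenvalue of $L_\e$ in a small smooth neighborhood of $K$ tends to $\lambda_K$. If $K=V$ there is no boundary condition.

\subsubsection*{Conformal measures on a torus}

Identify $N$ with $TK^\perp$, and write $\nabla_z$, $\Delta_z$ for the Euclidean operators in its fibers. For $\xi\in(N^u)^\perp$ let $\xi_t=(\Phi_t^{-1})^{T}\xi$, which decays exponentially as $t\to-\infty$. Define a quadratic form on each fiber by
\begin{equation}\label{Q}
Q(z)=\max_{\xi\in(N^u)^\perp}\Big(\langle\xi,z\rangle-\int_{-\infty}^0|\xi_t|^2dt\Big).
\end{equation}
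Let $\LL_2$ be the quadratic term of the Taylor expansion of $\LL$ along $K$, and $dV_K$ the Riemannian volume of $K$. On $K$ we set
\[
p=c+\Delta_zQ,\qquad J(\theta)=\frac{dV_K}{d\theta}\int_{N_\theta}e^{-2Q(z)-\LL_2(z)}\,dz .
\]
By Lemma \ref{forms} below, $p$ and $J$ are smooth, $J>0$, and $\int p\,d\theta=\lambda_K$.

\begin{defi}
A finite measure $\nu\geq0$ on $K$ is conformal if
\begin{equation}\label{conf}
\int b\chi\,d\nu=2\int(p-\lambda_K)\chi\,d\nu\qquad\text{for all }\chi\in C^\infty(K).
\end{equation}
\end{defi}

If $K$ is Diophantine, or if $p$ is a trigonometric polynomial, the Fourier series of $\log f$ gives a smooth solution $f>0$ of
\begin{equation}\label{f}
bf+(p-\lambda_K)f=0 .
\end{equation}
Then $f^2d\theta$ is conformal. By approximating $p$, we see that conformal probabilities always exist.

\section{Main results}

\begin{theorem}\label{main}
Assume {\rm I} and {\rm II}.
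\begin{enumerate}
\item We have $\lambda_\e\to\lambda_*$. Outside any neighborhood of the optimal components, the mass of $\mu_\e$ is $O(e^{-\eta/\e})$ for some $\eta>0$.
\item The restriction of a limit measure to any torus $K$ is $J\nu$, with $\nu$ conformal.
\item If $\dim K\le2$ or $K$ is Diophantine, this restriction is a multiple of a probability $\mu_K$ which does not depend on the sequence. In the Diophantine case, $\mu_K$ is proportional to $Jf^2d\theta$.
\item To each Diophantine torus is attached a formal series $\Lambda_K=\lambda_K+\sum_{k\ge1}\lambda_{K,k}\e^k$, computed by \eqref{rec} from the jets of $g,b,c$ along $K$. Suppose that all optimal components are Diophantine tori. Let $I$ index those among them whose series is lexicographically smallest. Then this series is the asymptotic expansion of $\lambda_\e$, and every limit measure belongs to
\[
\Sigma=\Big\{\sum_{i\in I}a_i\mu_{K_i}:\ a_i\ge0,\ \sum a_i=1\Big\}.
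\]
In particular, $\mu_\e$ converges if $I$ has one element.
\item In the situation of part 4, let $\mathcal F\subset C^\infty(V)$ be the Fr\'echet space of functions vanishing to infinite order on $R$. Replacing $c$ by $c+q$ with $q\in\mathcal F$ does not change $\Sigma$. For $q$ in a dense $G_\delta$ subset of $\mathcal F$, the set of limit measures is the whole of $\Sigma$.
\end{enumerate}
\end{theorem}

The next theorem shows that the restrictions in part 3 cannot be dropped, and that absolute continuity does not extend to positive entropy.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $K$ be a torus which is not Diophantine. For $c$ in a dense $G_\delta$ subset of $C^\infty(V)$, the restriction to $K$ of every limit measure is singular with respect to $d\theta$.
\item For every $d\ge3$ there are a minimal linear flow on the flat torus $V=\T^d$ and a real-analytic $c$ for which $\mu_\e$ does not converge.
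\item Let $b$ be an Anosov field on $V$ preserving a smooth probability $\rho\,dV_g$, $\rho>0$. If $c+bG$ is constant for some smooth $G$, then $\mu_\e$ converges to a multiple of $e^{2G}dV_g$. Otherwise every limit measure is singular with respect to $dV_g$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}

1. Adding $t\dist(\cdot,K)^{2k}$ to $c$ near a Diophantine torus $K\neq V$ changes $\lambda_{K,k}$ by a positive multiple of $t$ and leaves the earlier coefficients unchanged (Section \ref{secexp}). Hence $|I|\ge2$ requires infinitely many independent conditions on $c$. Also, any given component is the only optimal one for a nonempty open set of $c$, so part 1 of Theorem \ref{sharp} is not vacuous.

2. Under the hypotheses of \cite{HK} the Gaussian integral in $J$ is constant, and $\mu_K$ is proportional to $f^2dV_K$. The square appears in the proofs of \cite{HK}, although not in the statement of its Theorem 1.

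3. The preference for components of maximal dimension asserted in \cite{HK} does not hold. On the round sphere, with colatitude $r$ and longitude $\alpha$, take
\[
b=\sin(3r)\,\partial_r+\partial_\alpha,\qquad \LL=-t\cos3r\quad(t>0\text{ small}),\qquad c=1 .
\]
The compatibility conditions of \cite{HK} are satisfied. The optimal components are the pole $P=\{r=0\}$ and the cycle $\Gamma=\{r=2\pi/3\}$, and $\Lambda_P=\Lambda_\Gamma=1$. Add to $c$ a function equal to $(r-2\pi/3)^2$ near $\Gamma$ and to $0$ near the other components. Then $\Gamma$ is still optimal, but $\mu_\e\to\delta_P$ by Remark 1. If instead we add a generic $q\in\mathcal F$, then $\frac12\delta_P+\frac12\mu_\Gamma$ is a limit measure, contrary to part 2 of \cite[Theorem 1]{HK}. The argument given there concerns a cycle on which the weighted eigenfunction is comparable to its maximum, and a cycle can carry mass without this property.

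\subsection{Outline of the method}

We first separate the components by Dirichlet problems and Agmon estimates, as in the theory of multiple wells \cite{HS}. Near a torus we replace the explicit Ornstein--Uhlenbeck kernel of \cite{HK} by two solutions of Riccati equations along the flow. For points and cycles such equations are used in \cite{PR,PRR}.

Without a small divisor condition, \eqref{f} can only be solved approximately, and the approximate solutions need not stay bounded. We overcome this by applying the same energy inequality to tangential derivatives of all orders and then interpolating.

The weights are prescribed by Brouwer's theorem and a Baire argument. The sensitivity behind this is the one known for double wells \cite{JMS,Si}.

\section{Localization on the recurrent components}

Fix small connected smooth neighborhoods $U_i$ of the $K_i$ with disjoint closures, which are tubes in the case of tori. Let $\lambda_\e^i$ be the first Dirichlet eigenvalue of $L_\e$ in $U_i$. First eigenvalues are monotone in the domain and are $1$-Lipschitz functions of $c\in C^0$. We have
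\[
P_\ell:=e^{-\ell/2\e}L_\e e^{\ell/2\e}=-\e\Delta+(b-\nabla\ell)+c-\tfrac12\Delta\ell+\Psi_\ell/\e .
\]
If $P_\ell w=\lambda w$ and $\zeta w$ vanishes on the boundary, multiplication by $\zeta^2w$ gives
\begin{equation}\label{energy}
\int\e|\nabla(\zeta w)|^2+\Big(\frac{\Psi_\ell}\e+c-\frac{\dv b}2-\lambda\Big)\zeta^2w^2
=\int\big(\e|\nabla\zeta|^2+\zeta\,(b-\nabla\ell)\zeta\big)w^2 .
\end{equation}
Write $P=P_\LL$. Its adjoint $P^*$ is the same operator for the data $(-b,\,c-\dv b,\,-\LL)$, which have the same $\Psi$. Let $v$ be the first eigenfunction of $P$ on $V$, and let $v_i$, $v_i^*$ be those of $P$, $P^*$ in $U_i$. All three are positive and of norm one in $L^2$, so that $\mu_\e=v^2dV_g$.

In this section $\e$ is small. The estimates are uniform for $c$ bounded in $C^0$, except for those on derivatives of order $k\geq2$.

\begin{lem}\label{basic}
We have $\min c\le\lambda_\e\le\lambda^i_\e\le C$. Each $w\in\{v,v_i,v_i^*\}$ satisfies:
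\begin{enumerate}
\item $\int\Psi_\LL w^2\le C\e$, and the integral of $w^2$ outside any neighborhood of $R$ is exponentially small;
\item on compact subsets of its domain, $w\le C\e^{-m/2}$ and $|\nabla^kw|\le C_k\e^{-k}w$.
\end{enumerate}
\end{lem}

\begin{proof}
The first inequality is the maximum principle. For basic sets, $\lambda^i_\e\le C$ by Kifer's theorem. For a torus put $s=\dist(\cdot,K_i)^2/\e$ and $\psi=(1-s)_+^3$. Since $b$ is tangent to $K_i$, we have $|bs|\le Cs$. So for $s<1$,
\[
L_\e\psi\le-24s(1-s)+C(1-s)^2\le C'\psi .
\]
Integration against the positive Dirichlet eigenfunction of $L_\e^*$ gives $\lambda_\e^i\le C'$.

The first bound in 1 is \eqref{energy} with $\zeta=1$. For the second, let $\psi\ge0$ vanish near $R$ and equal $1$ outside the given neighborhood. For small $\eta$ we have $\Psi_{\LL-\eta\psi}\ge\Psi_\LL/2$, and \eqref{energy} yields
\[
\int(\Psi_\LL/2\e-C)\,e^{\eta\psi/\e}w^2\le0 .
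\]
The bracket exceeds $1$ on the support of $\psi$, and the exponential equals $1$ elsewhere. Hence $\int e^{\eta\psi/\e}w^2\le C$.

Finally, when a ball of radius $\e$ is dilated to unit size, the equation becomes uniformly elliptic with bounded coefficients. Harnack's inequality and interior estimates give 2.
\end{proof}

\begin{prop}\label{loc}
There is $\eta>0$ such that $(\lambda_\e^i-\lambda_\e)\,\mu_\e(U_i)\le e^{-\eta/\e}$ for all $i$. Consequently $\lambda_\e=\min_i\lambda_\e^i+O(e^{-\eta/\e})$.
\end{prop}

\begin{proof}
By Lemma \ref{basic} the functions $W_\e=-\e\log v_i^*$ are locally equi-Lipschitz and locally bounded in $U_i$, and each of their limits $W$ satisfies $\min_{K_i}W=0$. The equation for $v_i^*$ shows that $Z_\e=W_\e+\LL/2$ satisfies
\[
bZ_\e=|\nabla Z_\e|^2-\e\Delta Z_\e+O(\e).
\]
Thus $b(W+\LL/2)\ge0$ in the sense of distributions. So $W+\LL/2$ is monotone along orbits and is constant on $K_i$. Therefore $W=0$ on $K_i$. It follows that for each $\delta>0$ there is a neighborhood $O_\delta$ of $K_i$ on which $v_i^*\ge e^{-\delta/\e}$ for small $\e$.

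Let $0\leq\zeta\in C_c^\infty(U_i)$ equal $1$ near $K_i$. By Lemma \ref{basic} there is $\delta>0$ such that
\[
(\lambda_\e^i-\lambda_\e)\int\zeta vv_i^*=\int v_i^*\,[P,\zeta]v=O(e^{-2\delta/\e}).
\]
We may assume $\zeta=1$ on $O_\delta$. Then $(\lambda_\e^i-\lambda_\e)\int_{O_\delta}v\le Ce^{-\delta/\e}$. Since $v\le C\e^{-m/2}$ and $\mu_\e(U_i\setminus O_\delta)$ is exponentially small, the first assertion follows. The second holds because some $U_i$ has mass at least $1/2n$.
\end{proof}

\section{The Ornstein--Uhlenbeck model along a torus}

Fix a torus $K=K_i$ of dimension $d$. The normal exponential map gives coordinates $(\theta,y)$, $y\in N_\theta$, on the tubes $T_r=\{|y|<r\}$. The bundle $N$ need not be trivial. Let $b_0$ be the vector field on $N$ which generates $\Phi_t$.

\subsection{Invariant quadratic forms}

We use two consequences of the fact that the flow on $K$ consists of translations. First, the invariant section of a smooth fiber contraction covering an isometry is smooth, by the $C^r$ section theorem \cite{HPS}. Hence $N^s$ and $N^u$ are smooth.

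Second, if a smooth linear flow over $K$ has norm $O(e^{-at})$, then its $\theta$-derivatives of order $k$ are $O((1+t)^ke^{-at})$. To see this, write it as a product of maps of time at most one and apply the Leibniz rule. The time integrals in this section are therefore smooth in $\theta$.

Let $Q^*$ be the form \eqref{Q} for the field $-b$, and put
\[
S=\tfrac12(Q+Q^*),\quad H=2Q+\LL_2,\quad X=b_0+\nabla_zQ-\nabla_zQ^*,\quad Y=b_0+2\nabla_zQ=X+2\nabla_zS .
\]

\begin{lem}\label{forms}
We have $b_0Q=-|\nabla_zQ|^2$, $b_0Q^*=|\nabla_zQ^*|^2$, $XS=0$ and $\int p\,d\theta=\lambda_K$. The forms $S$ and $H$ are positive definite. The flow of $Y$ expands the fibers exponentially.
\end{lem}

\begin{proof}
The maximum in \eqref{Q} is attained at $\xi=\nabla_zQ$, and
\[
Q(\Phi_sz)=\max_\xi\Big(\langle\xi,z\rangle-\int_{-\infty}^s|\xi_t|^2dt\Big).
\]
Differentiation at $s=0$ gives the first identity. The second follows by time reversal, and together they give $XS=0$. The forms $Q$ and $Q^*$ are nonnegative with kernels $N^u$ and $N^s$, so $S$ is positive definite.

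Write the integral in \eqref{Q} as $\frac12\langle M\xi,\xi\rangle$, so that $\Delta_zQ=\operatorname{tr}M^{-1}$. Let $E_s\xi=\xi_s$ on $(N^u)^\perp$. Then $E_s^T(M\circ\varphi_s)E_s=M+2s\,\mathrm{Id}+O(s^2)$. Taking determinants, we obtain
\[
\Delta_zQ=\tfrac12\,b\log\det M+\frac d{ds}\Big|_{s=0}\log|\det E_s| .
\]
The first term has mean zero. The second has mean $\chi^-(d\theta)$, because $E_s$ is the inverse transpose of $\Phi_s$ on $N/N^u$.

Next, $YS=2|\nabla_zS|^2\ge C^{-1}S$, so $Y$ is expanding. The quadratic term of $\Psi_\LL$ is $\Psi_2=\frac12b_0\LL_2-\frac14|\nabla_z\LL_2|^2$, which is positive definite by II. A computation gives $YH=2\Psi_2+\frac12|\nabla_zH|^2$. Hence $H=\int_{-\infty}^0(YH)\circ e^{tY}dt$ is positive definite.
\end{proof}

Let $\gamma_\theta$ be the Gaussian probability on $N_\theta$ proportional to $e^{-2S}dz$, and let $\gamma=\gamma_\theta(dz)\,d\theta$. The operator
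\[
\mathcal N=-\Delta_z+2\nabla_zS\cdot\nabla_z
\]
equals $\nabla_z^*\nabla_z$ in $L^2(\gamma_\theta)$. The flow of $X$ is linear on the fibers and preserves $S$, so it maps $\gamma_\theta$ to $\gamma_{\varphi_t\theta}$.

Choose a connection on $N$ for which $S$ is parallel. Let $D_j$ be $\sqrt\e$ times the horizontal lift of $\partial/\partial\theta_j$. Then $X$ and the $D_j$ are antisymmetric in $L^2(\gamma)$.

\subsection{The blown-up operator}

Regard $Q$ as a function of $(\theta,y)$, and write in the variables $\theta$ and $z=y/\sqrt\e$ the operator
\[
A_\e=e^{Q/\e}L_\e e^{-Q/\e}=-\e\Delta+b+2\nabla Q+c+\Delta Q-(bQ+|\nabla Q|^2)/\e .
\]
Call an operator \emph{admissible} if it is locally a finite sum of terms $a\,D^\alpha\partial_z^\beta$, where every derivative of $a$ in $(\theta,z)$ has a polynomial bound in $z$, uniformly in $\e$. Adjoints in $L^2(\gamma)$ of admissible operators are admissible.

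Along $K$ the metric is block diagonal and is Euclidean in $y$. Moreover
\[
b=b_0+\big(\beta^j(\theta,y)+O(|y|^2)\big)\partial_{\theta_j}+O(|y|^2)\partial_y ,
\]
with $\beta^j$ linear in $y$, and $bQ+|\nabla Q|^2=O(|y|^3)$ by Lemma \ref{forms}. Taylor's formula therefore gives
\begin{equation}\label{A}
A_\e=\mathcal N+X+p-g^{jk}(\theta)D_jD_k+\beta^j(\theta,z)D_j+\sqrt\e\,R_\e ,
\end{equation}
where $(g^{jk})$ is the inverse metric of $K$ and $R_\e$ is admissible of order two.

Since $\omega$ is constant, $[X,D_j]$ is $\sqrt\e$ times a linear vertical field. Two commutation rules follow:
\begin{itemize}
\item if $T$ is admissible of order $k$, then $[A_\e,T]$ is admissible of order at most $k+1$;
\item $[A_\e,D_j]$ is $\sqrt\e$ times an admissible operator.
\end{itemize}

\subsection{Expansion of the local eigenvalue}\label{secexp}

\begin{prop}\label{exp}
For every torus, $\lambda^i_\e\to\lambda_K$. If $K$ is Diophantine, then $\lambda_\e^i$ has an asymptotic expansion $\Lambda_K$ in integer powers of $\e$.
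\end{prop}

\begin{proof}
Suppose first that $K$ is Diophantine. Let $\mathcal P$ be the space of smooth functions on $N$ which are polynomial, of bounded degree, in the fibers. Expand in $\sqrt\e$, now keeping $\partial_\theta$ rather than $D$ fixed. By \eqref{f} and \eqref{A},
\[
f^{-1}A_\e f\sim\lambda_K+(\mathcal N+X)+\sum_{j\ge1}\e^{j/2}B_j .
\]
Each $B_j$ preserves $\mathcal P$. It has parity $(-1)^j$ in $z$, since $A_\e$ is unchanged by $(\sqrt\e,z)\mapsto(-\sqrt\e,-z)$.

For $r\in\mathcal P$, the equation $(\mathcal N+X)a=r-\int r\,d\gamma$ has a solution in $\mathcal P$, which is even or odd if $r$ is. Indeed, $\mathcal N+X=Y-\Delta_z$. On homogeneous polynomials of positive degree, $Y$ has the inverse $r\mapsto\int_{-\infty}^0r\circ e^{tY}dt$, while $\Delta_z$ lowers the degree by two. We solve downwards from the top degree. In degree zero the Diophantine condition inverts $\omega\cdot\partial_\theta$ up to a constant, and integration against $\gamma$ identifies this constant.

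We can therefore put $a_0=1$ and solve successively
\begin{equation}\label{rec}
(\mathcal N+X)a_j=\sum_{l=1}^j(\kappa_l-B_l)a_{j-l},
\end{equation}
choosing the number $\kappa_j$ so that the right side has $\gamma$-mean zero. By induction $a_j$ has parity $(-1)^j$, and $\kappa_j=0$ for odd $j$. We set $\lambda_{K,k}=\kappa_{2k}$. Adding $t|y|^{2k}$ to $c$ adds $t|z|^{2k}$ to $B_{2k}$, hence $t\int|z|^{2k}d\gamma$ to $\lambda_{K,k}$, as stated in Remark 1.

Fix $l\geq0$ and a cutoff $\zeta$ equal to $1$ near $K$ and supported in a thin tube. Put
\[
\tilde\lambda=\lambda_K+\sum_{1\le j\le l}\e^{j/2}\kappa_j,\qquad
\tilde v=\zeta\,e^{-(2Q+\LL-\LL(K))/2\e}\,f\sum_{j\le l}\e^{j/2}a_j .
\]
On $Z=\{|z|\le|\log\e|\}$ we have $\tilde v>0$ and $|(P-\tilde\lambda)\tilde v|\le\e^{l/2+1/4}\tilde v$ for small $\e$. Outside $Z$, both $\tilde v$ and $P\tilde v$ are $O(\e^\infty)$, because $H$ is positive definite.

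By Lemma \ref{basic}, half of the mass of $(v_i^*)^2$ lies in a region $|z|\le C$, on which $v_i^*\le C\e^{-m/2}$. Hence $\int_Z\tilde vv_i^*\ge C^{-1}\e^{m/2}$. The identity
\[
(\lambda_\e^i-\tilde\lambda)\int\tilde vv_i^*=\int v_i^*\,(P-\tilde\lambda)\tilde v
\]
now gives $\lambda_\e^i=\tilde\lambda+O(\e^{l/2+1/4})$. As $l$ is arbitrary, this is the expansion.

The case $l=0$ uses only \eqref{f}. On an arbitrary torus, a $C^0$-small change of $c$ turns $p$ into a trigonometric polynomial, for which \eqref{f} is solvable. Since $\lambda_\e^i$ and $\lambda_K$ are $1$-Lipschitz in $c$, we obtain $\lambda^i_\e\to\lambda_K$.
\end{proof}

Propositions \ref{loc} and \ref{exp}, with Lemma \ref{basic} and Kifer's theorem, prove part 1 of Theorem \ref{main}.

\section{Concentration on tori}

\subsection{Statement of the propositions}

\begin{prop}\label{shape}
On an optimal torus, every limit measure has the form $J\nu$ with $\nu$ conformal.
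\end{prop}

\begin{prop}\label{uniq}
If $K$ is Diophantine or $d\le2$, there is only one conformal probability. If $K$ is not Diophantine, then for $c$ in a dense $G_\delta$ subset of $C^\infty(V)$ all conformal measures are singular.
\end{prop}

A torus which is not optimal has no mass in the limit. So these propositions prove parts 2 and 3 of Theorem \ref{main} and part 1 of Theorem \ref{sharp}. Uniqueness for $d=2$ reduces to a statement on circle rotations, known from the work of Conze and Guivarc'h \cite{CG}; see also Douady and Yoccoz \cite{DY}. We include a short proof.

\subsection{Proof of Proposition \ref{shape}}

We may assume $\LL(K)=0$. Put $u=e^{\LL/2\e}v$ and $\LL_0=Q^*-Q$.

\medskip
\noindent\emph{Step 1: change of weight.} We claim that for some $r,\eta>0$,
\begin{equation}\label{gauss}
\int_{T_r}e^{(\eta|y|^2-\LL_0)/\e}u^2\,dV_g\le C .
\end{equation}
By Lemma \ref{forms}, $\Psi_{\LL_0}=|\nabla_yS|^2+O(|y|^3)$. Since $\Psi_\ell$ is concave in $\ell$, the functions $\ell_t=(1-t)\LL+t\LL_0$, $0\le t\le1$, satisfy $\Psi_{\ell_t}\ge2\kappa|y|^2$ in a fixed tube, for some $\kappa>0$.

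Let $\psi_r=|y|^2\vartheta(|y|/r)$, where the cutoff $\vartheta$ equals $1$ on $[0,\frac12]$ and $0$ beyond $\frac23$. Then $|\nabla\psi_r|\le C|y|$ and $|b\psi_r|\le C|y|^2$, with $C$ independent of $r$. Also $|\nabla\ell_t|\le C|y|$. So there is $\eta>0$, independent of $t$ and of small $r$, such that $\Psi_{\ell_t-\eta\psi_r}\ge\kappa|y|^2$.

Apply \eqref{energy} with $\ell=\ell_t-\eta\psi_r$ and with $\zeta\in C_c^\infty(T_r)$ equal to $1$ on $T_{2r/3}$. On the support of $\nabla\zeta$ we have $\psi_r=0$. The bracket on the left of \eqref{energy} is bounded below, and it exceeds $1$ except where $|y|^2\le C\e$. In that region $e^{\eta\psi_r/\e}$ is bounded. Therefore
\[
\int_{T_{r/2}}e^{(\eta|y|^2-\ell_t)/\e}u^2\le C_r\int_{T_r}e^{-\ell_t/\e}u^2 .
\]
The integral on the right is at most $1$ for $t=0$, and $|\ell_t-\ell_{t'}|\le C|t-t'||y|^2$. We can thus increase $t$ by a fixed amount at the price of halving $r$. Finitely many steps give \eqref{gauss}.

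\medskip
\noindent\emph{Step 2: bounds for all derivatives.} From now on, norms and scalar products are those of $L^2(\gamma)$. Take $\zeta\in C_c^\infty(T_r)$ equal to $1$ near $K$, and consider the function of $(\theta,z)$
\[
h=\e^{(m-d)/4}\,\zeta\,e^{Q(y)/\e}\,u .
\]
Since $2Q-2S=-\LL_0$, estimate \eqref{gauss} gives $\int e^{\eta|z|^2}h^2d\gamma\le C$. The function $(A_\e-\lambda_\e)h$ is supported where $\zeta$ varies. By \eqref{gauss} and part 2 of Lemma \ref{basic}, its image under any admissible operator has norm $O(\e^\infty)$.

We show by induction on the order that
\begin{equation}\label{bdd}
\|Th\|\le C_T\quad\text{for every admissible }T .
\end{equation}
This holds for order zero. Write $\partial=(D,\nabla_z)$. The operator $A_\e-X$ is admissible and uniformly elliptic with respect to $\partial$, and $X$ is antisymmetric. So for $w$ supported in the tube,
\[
\langle A_\e w,w\rangle\ge C^{-1}\|\partial w\|^2-C\|(1+|z|)^Cw\|^2 .
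\]
Assume \eqref{bdd} up to order $k$, and take $w=Th$ with $T$ of order $k$. Every admissible operator of order $k+1$, in particular $[A_\e,T]$, has the form $\sum\partial T'+T''$ with $T',T''$ of order at most $k$. One integration by parts gives $\langle A_\e w,w\rangle\le C(1+\|\partial w\|)$. Hence $\|\partial Th\|\le C$, which is \eqref{bdd} for order $k+1$.

\medskip
\noindent\emph{Step 3: the tangential derivatives vanish.} Fix $\delta>0$. Approximating $p-\lambda_K$ by a trigonometric polynomial of mean zero, we find $G\in C^\infty(K)$ with $|p-\lambda_K-bG|\le\delta$. The function $\chi=e^{2G}$ then satisfies
\begin{equation}\label{chi}
(p-\lambda_K)\chi-\tfrac12b\chi\ge-\delta\chi .
\end{equation}
Let $w=D_j^kh$, with $j$ and $k\ge0$ fixed. Since $\lambda_\e\to\lambda_K$, the second commutation rule and \eqref{bdd} give $\|(A_\e-\lambda_K)w\|\to0$. Take the scalar product with $\chi w$ and use \eqref{A}. Whenever an integration by parts moves a $D$ onto a coefficient, it produces a factor $\sqrt\e$. This disposes in particular of the term containing $\beta$, and leaves
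\[
\int\Big[\chi\big(|\nabla_zw|^2+g^{ab}D_aw\,D_bw\big)+\big((p-\lambda_K)\chi-\tfrac12b\chi\big)w^2\Big]d\gamma\longrightarrow0 .
\]
By \eqref{chi}, $\int\chi(D_jw)^2d\gamma\le C_0\delta\int\chi w^2d\gamma+o(1)$, where $C_0$ depends only on $g$. We iterate this inequality with the same $\chi$ and obtain
\[
\limsup_{\e\to0}\|D_j^kh\|^2\le C\,\frac{\max\chi}{\min\chi}\,(C_0\delta)^k\qquad\text{for every }k,
\]
with $C$ independent of $k$. Since $D_j$ is antisymmetric, $k\mapsto\|D_j^kh\|$ is log-convex, so
\[
\|D_jh\|\le\|h\|^{1-1/k}\|D_j^kh\|^{1/k}.
\]
Let $\e\to0$ and then $k\to\infty$. The ratio $\max\chi/\min\chi$ disappears, and $\limsup\|D_jh\|^2\le C\delta$ with $C$ independent of $\delta$. Hence $\|D_jh\|\to0$. For admissible $T$, \eqref{bdd} then gives $\|TD_jh\|^2=\langle T^*TD_jh,D_jh\rangle\to0$.

\medskip
\noindent\emph{Step 4: separation of the variables.} By Step 3 and \eqref{A},
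\[
\|(\mathcal N+X+p-\lambda_K)h\|\to0 .
\]
Let $F(\theta)=\int h\,d\gamma_\theta$. Averaging over the fibers commutes with $X$ and annihilates the range of $\mathcal N$. Thus
\begin{equation}\label{F}
(b+p-\lambda_K)F\to0\quad\text{in }L^2(d\theta),
\end{equation}
and $w=h-F$ also satisfies $\|(\mathcal N+X+p-\lambda_K)w\|\to0$. The scalar product with $\chi w$ gives
\[
\int\chi|\nabla_zw|^2d\gamma\le\delta\int\chi w^2d\gamma+o(1).
\]
The function $w$ has mean zero on each fiber, and the Gaussians $\gamma_\theta$ satisfy a uniform Poincar\'e inequality. Taking $\delta$ small, we conclude that $\|h-F\|\to0$.

Given a sequence along which $\mu_\e\to\mu$, pass to a subsequence with $F^2d\theta\to\nu$. Multiplying \eqref{F} by $F$ and by a test function shows that $\nu$ is conformal. On a region $|z|\le A$ with $A$ fixed,
\[
\mu_\e=(1+o(1))\,e^{-H(z)}h^2\,dz\,dV_K ,
\]
and there $h$ may be replaced by $F$. The rest of the tube has mass $O(A^{-2})$ by Lemma \ref{basic}. Letting $\e\to0$ and then $A\to\infty$ gives $\mu|_K=J\nu$. \qed

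\subsection{Proof of Proposition \ref{uniq}}

Put $\sigma_t=2\int_0^t(p-\lambda_K)\circ\varphi_s\,ds$. The functions $\chi_t=e^{-\sigma_t}\chi\circ\varphi_t$ satisfy $\partial_t\chi_t=b\chi_t-2(p-\lambda_K)\chi_t$. So \eqref{conf} is equivalent to
\begin{equation}\label{quasi}
\nu(\varphi_tE)=\int_Ee^{-\sigma_t}d\nu\qquad\text{for all }t\text{ and all Borel sets }E .
\end{equation}
If $K$ is Diophantine, then $f^{-2}\nu$ is invariant, hence a multiple of $d\theta$.

Let $d=2$. The circle $\{\theta_1=0\}$ has a constant return time $\tau$, and the return map $T$ is a rotation by an irrational number $\alpha$. By \eqref{quasi}, in flow coordinates $\nu=e^{-\sigma_t(x)}\bar\nu(dx)\,dt$, where $\bar\nu(T^jE)=\int_Ee^{-\sigma_{j\tau}}d\bar\nu$.

Take a reduced fraction with $|\alpha-l/q|<q^{-2}$ and an arc $E$ of length $4/q$ centered at $x$. The arcs $T^jE$, $0\le j<q$, cover the circle with multiplicity at most $7$. For these $j$, the oscillation of $\sigma_{j\tau}$ on $E$ is bounded independently of $q$. Hence, if $\nu\ne0$,
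\[
C^{-1}\le\bar\nu(E)\sum_{0\le j<q}e^{-\sigma_{j\tau}(x)}\le C ,
\]
with $C$ independent of $x$ and $q$. Two nonzero conformal measures therefore satisfy $\bar\nu_1(E)\le C\bar\nu_2(E)$ on all these arcs. Letting $q\to\infty$ gives $\nu_1\le C\nu_2$.

If there were two distinct conformal probabilities, the positive and negative parts of their difference would satisfy \eqref{quasi}. They would be nonzero and mutually singular, which is a contradiction.

Finally, suppose that $K$ is not Diophantine. The absolutely continuous part $\rho\,d\theta$ of a conformal measure satisfies \eqref{quasi}. If it is not zero, then $\rho>0$ almost everywhere by ergodicity, and $\sigma_t=\log\rho-\log\rho\circ\varphi_t$ is bounded in probability, uniformly in $t$. This is impossible if $c$ belongs to all the open sets
\[
\mathcal O_l=\big\{c:\ \text{for some }t,\ \operatorname{Leb}\{|\sigma_t|>l\}>\tfrac12\big\},\qquad l\in\mathbb N .
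\]
It remains to show that these sets are dense. Start from a $c$ for which $p$ is a trigonometric polynomial, so that $\sigma_t$ is uniformly bounded. Choose $k_j\in\mathbb Z^d$ with $|k_j|\to\infty$ and $\delta_j=|k_j\cdot\omega|\le|k_j|^{-j}$. Add to $c$ the function $\delta_j^{1/2}\cos(2\pi k_j\cdot\theta)$, multiplied by a fixed cutoff around $K$. This perturbation tends to zero in $C^\infty$. At time $t=1/(2\delta_j)$ it changes $\sigma_t$ by $\pm\frac2\pi\delta_j^{-1/2}\sin(2\pi k_j\cdot\theta)$. So the new potential lies in $\mathcal O_l$ for large $j$. \qed

\section{The limiting weights}

We prove parts 4 and 5 of Theorem \ref{main}. By Propositions \ref{loc} and \ref{exp}, for every sufficiently large $M$ and small $\e$,
\begin{equation}\label{gap}
\lambda_\e^i-\lambda_\e=O(\e^\infty)\quad(i\in I),\qquad \lambda_\e^j-\lambda_\e\ge\e^{M-1}\quad(j\notin I).
\end{equation}
Proposition \ref{loc} then shows that $\mu_\e(U_j)$ is exponentially small for $j\notin I$. Together with part 3, this proves part 4.

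The numbers $\lambda_K$, the series $\Lambda_K$ and the measures $\mu_K$ depend on $c$ only through its jet along $R$. So $\Sigma$ is the same for all $c+q$ with $q\in\mathcal F$. We may assume $|I|\ge2$, and then each torus has positive codimension. For a probability vector $a=(a_i)_{i\in I}$ with positive rational entries and for $l\ge1$, put
\[
\mathcal O(a,l)=\big\{q\in\mathcal F:\ \text{for some }\e<1/l,\ \ |\mu_\e^{c+q}(U_i)-a_i|<1/l\ \text{ for all }i\in I\big\}.
\]
This set is open, since for fixed $\e$ the first eigenfunction depends continuously on the potential. If $q$ belongs to all these sets, the limit measures form a dense and closed subset of $\Sigma$. By Baire's theorem it suffices to prove that $\mathcal O(a,l)$ is dense. Since an element of $\mathcal F$ can be absorbed into $c$, it suffices to approximate $q=0$.

Let $\zeta_i$ equal $1$ on $U_i$ and $0$ on the other $U_j$. Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, zero near $0$, and equal to $1$ on $[1,\infty)$. For $s\in[0,1]^I$ define
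\[
q_s=\e^M\sum_{i\in I}s_i\,\zeta_i\,\vartheta\big(\dist(\cdot,K_i)/\e^2\big)\in\mathcal F .
\]
We have $\|q_s\|_{C^k}=O(\e^{M-2k})$. So all the $q_s$ lie in a prescribed neighborhood of $0$ if $M$ is large and $\e$ is small.

Take $v_i$ for the potential $c+q_s$ and $v_i^*$ for the potential $c$. Then
\[
\lambda_\e^i(c+q_s)-\lambda_\e^i(c)=\frac{\int q_sv_iv_i^*}{\int v_iv_i^*}.
\]
By Lemma \ref{basic}, $v_iv_i^*$ varies by a bounded factor on each normal disc of radius $\e$. The tube of radius $\e^2$ therefore carries only a fraction $O(\e)$ of its integral. With \eqref{gap} we obtain, uniformly in $s$,
\begin{equation}\label{shift}
\lambda_\e^i(c+q_s)=\lambda_\e(c)+\e^M\big(s_i+O(\e)\big),\qquad i\in I .
\end{equation}
The eigenvalues $\lambda_\e^j$ with $j\notin I$ are unchanged. By the uniformity in Proposition \ref{loc}, the mass of $\mu_\e^{c+q_s}$ outside $\bigcup_{i\in I}U_i$ is still exponentially small.

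Fix a small $\e$, and let $w(s)$ be the probability vector proportional to $(\mu_\e^{c+q_s}(U_i))_{i\in I}$. By Brouwer's theorem, the map
\[
s\longmapsto\Big(\max\big\{0,\ \min\{1,\ s_i+w_i(s)-a_i\}\big\}\Big)_{i\in I}
\]
has a fixed point $s$ in the cube. Suppose that $w(s)\neq a$. Then there are $i,j\in I$ with $w_i(s)>a_i$ and $w_j(s)<a_j$. This forces $s_i=1$ and $s_j=0$. By \eqref{shift}, for the potential $c+q_s$,
\[
\lambda_\e^i-\lambda_\e\ge\lambda_\e^i-\lambda_\e^j\ge\e^M/2 .
\]
Proposition \ref{loc} makes $w_i(s)$ exponentially small, which contradicts $w_i(s)>a_i>0$. Hence $w(s)=a$, and $q_s\in\mathcal O(a,l)$. This completes the proof of Theorem \ref{main}. \qed

\section{Tori of higher dimension and Anosov flows}

In this section $R=V$, so $\LL$ is constant and $\mu_\e$ is proportional to $u_\e^2dV_g$. If $c=q-bG$, then $h=e^{-G}u_\e$ satisfies
\begin{equation}\label{h}
-\e\Delta h-2\e\nabla G\cdot\nabla h+bh+\big(q-\lambda_\e-\e e^{-G}\Delta e^G\big)h=0 .
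\end{equation}
We normalize $h$ in $L^2$.

\subsection{Proof of part 2 of Theorem \ref{sharp}}

We use successive periodic approximations in the manner of Anosov and Katok \cite{AK}. The contrast with $d=2$ is related to Yoccoz's counterexample to the Denjoy--Koksma inequality in higher dimension \cite{Y}.

\begin{lem}\label{res}
On the flat torus, let $b=\omega\cdot\nabla$ with $\omega$ arbitrary, and let $c=q-bG$ with $bq=0$. Then every limit of $u_\e^2d\theta/\int u_\e^2d\theta$ is $e^{2G}$ times an invariant measure carried by $\{q=\min q\}$.
\end{lem}

\begin{proof}
Multiply \eqref{h} by $\zeta^2/h$, where $\zeta$ is a smooth function of $q$. The transport term integrates to zero. Completing the square in $\nabla h/h$ gives $\lambda_\e\int\zeta^2\le\int q\zeta^2+O(\e)$. Hence $\limsup\lambda_\e\le\min q$.

Multiplication by $h$ gives $\e\int|\nabla h|^2+\int(q-\lambda_\e)h^2=O(\e)$. So $\lambda_\e\to\min q$, and both $\e\int|\nabla h|^2$ and $\int(q-\min q)h^2$ tend to zero. Multiplication by $\psi h$ then gives $\int h^2\,b\psi\to0$ for every smooth $\psi$.
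\end{proof}

Let $\chi=\cos2\pi\theta_1$, let $x_+=0$, and let $x_-$ be a point whose multiples are dense in $\T^d$. Consider a pair $(\omega,G)$, where $\omega\in\mathbb Q^d\setminus0$ and $G$ is a trigonometric polynomial. Its potential is $c=-\omega\cdot\nabla G$. Let $A(x)$ be the mean of $\chi$ over the closed orbit of $x$, with weight $e^{2G}$. The sets $E_\pm=\{\pm A>\frac12\}$ are open and invariant. If a probability $\mu$ is $e^{2G}$ times an invariant measure, then
\begin{equation}\label{mean}
\int\chi\,d\mu=\int A\,d\mu .
\end{equation}
Call the pair \emph{split} if $x_\pm\in E_\pm$. An example is $\omega=(1,0,\dots,0)$ and $G=G_0(\theta_2)\cos2\pi\theta_1$, with $\pm G_0$ large at $x_\pm$.

Suppose we are given a split pair, a sign $s$, and $k\in\mathbb Z^d\setminus0$. We construct a new split pair such that:
\begin{itemize}
\item its frequency and potential are as close to $(\omega,c)$ as we wish, the potential in the supremum norm on $|\operatorname{Im}\theta|\le1$;
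\item its frequency is not orthogonal to $k$;
\item $s\int\chi\,d\mu_\e>\frac12$ for some $\e$ as small as we wish.
\end{itemize}

Choose $e\in\mathbb Z^d$, not parallel to $\omega$, with $k\cdot e\ne0$. Let $\mathbb H$ be the two-dimensional subtorus spanned by $\omega$ and $e$. Since $d\ge3$, the cosets $x_\pm+\mathbb H$ are disjoint. There is an $\omega$-invariant trigonometric polynomial $B$ such that
\begin{itemize}
\item[(i)] the maximum of $B$ on $x_\pm+\mathbb H$ is attained only in $E_\pm$;
\item[(ii)] the maximum of $e\cdot\nabla B$ on $\T^d$ is attained only in $E_s$.
\end{itemize}
Indeed, take smooth invariant bumps $B_\pm\ge0$ supported in $E_\pm\setminus(x_\mp+\mathbb H)$, with $B_\pm(x_\pm)>0$ and $e\cdot\nabla B_\pm\not\equiv0$. After multiplying $B_s$ by a large constant, their sum satisfies (i) and (ii). Both conditions are open in $C^1$, so we may truncate the Fourier series.

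Choose a small $\delta>0$ and put $c'=c-\delta\,e\cdot\nabla B$. By Lemma \ref{res}, (ii) and \eqref{mean}, the data $(\omega,c')$ satisfy $s\int\chi\,d\mu_\e>\frac12$ for all small $\e$. Fix such an $\e$. For a small rational $\tau>0$ put
\[
\omega'=\omega+\tau e,\qquad G'=G+\delta B/\tau .
\]
The potential of this pair is $c'-\tau\,e\cdot\nabla G$. So the three requirements hold for small $\tau$.

It remains to check that $(\omega',G')$ is split. Let $m_\tau$ be the probability proportional to $e^{2\delta B/\tau}dt$ on the $\omega'$-orbit of $x_\pm$. As $\tau\to0$ these orbits equidistribute in $x_\pm+\mathbb H$, since an integer vector orthogonal to $\omega'$ for two values of $\tau$ is orthogonal to both $\omega$ and $e$. Every limit of $m_\tau$ is therefore carried by the maximum set in (i). On that set $e\cdot\nabla B=0$, so the identity
\[
\int\big(\omega'\cdot\nabla\psi+2\delta\psi\,e\cdot\nabla B\big)\,dm_\tau=0
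\]
shows that the limit is $\omega$-invariant. The new mean at $x_\pm$ is $\int\chi e^{2G}dm_\tau/\int e^{2G}dm_\tau$. By (i) and \eqref{mean}, the new pair is split for small $\tau$.

Now iterate, with alternating signs, with $\e_j<1/j$, and with $k$ running through $\mathbb Z^d\setminus0$. The last two requirements are open conditions on the frequency and the potential. We take the steps so small that the data converge and that their limit satisfies all these conditions. The limit flow is minimal, the limit potential is analytic, and $(-1)^j\int\chi\,d\mu_{\e_j}>\frac12$ for every $j$. \qed

\subsection{Proof of part 3 of Theorem \ref{sharp}}

We use the following classical facts \cite{FH}. The flow is ergodic for $\rho\,dV_g$. This measure is the equilibrium state, with pressure zero, of the H\"older potential whose integral against $\nu$ is $-\chi^-(\nu)$. Two H\"older potentials with the same equilibrium state differ by a constant and a coboundary. Finally, a smooth coboundary has a smooth transfer function \cite{LMM}.

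Put $\bar c=\int c\rho\,dV_g$. These facts give $\lambda_V\le\bar c$, with equality only if $c=\bar c-bG$ for a smooth $G$.

Suppose that $c=\bar c-bG$. The maximum principle applied to \eqref{h}, with $q=\bar c$, gives $\lambda_\e=\bar c+O(\e)$. Multiplying \eqref{h} by $\rho h$ then gives $\e\int\rho|\nabla h|^2=O(\e)$. So $h$ is precompact in $L^2$. Its limits are invariant, hence constant, and $\mu_\e$ converges as stated.

Otherwise $\lambda_\e\to\lambda_V<\bar c$. Let $\mu$ be a limit measure and put $\nu=\rho\mu$. Multiply the eigenvalue equation by $\chi\rho u_\e$ with $\chi\ge0$, and discard the nonnegative gradient term. In the limit,
\[
\int\big(b\chi-2(c-\lambda_V)\chi\big)\,d\nu\ge0 .
\]
Take $\chi=e^{-\sigma_t}$, where now $\sigma_t=2\int_0^t(c-\lambda_V)\circ\varphi_s\,ds$. We find that $\int e^{-\sigma_t}d\nu$ is nondecreasing in $t$, so it is bounded as $t\to-\infty$. By Birkhoff's theorem, $e^{-\sigma_t}\to\infty$ as $t\to-\infty$ on a set of full volume. By Fatou's lemma this set is $\nu$-null. \qed

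\section{Open questions}

Two problems are not settled here. On a basic set of positive entropy we do not identify the limit measure. Theorem \ref{sharp} shows that one cannot expect a smooth density in general.

When several components are optimal and one of them is not a Diophantine torus, Proposition \ref{loc} still excludes every component whose Dirichlet eigenvalue is not exponentially close to the smallest one. We have no substitute for the series $\Lambda_K$ with which to compare these eigenvalues.

\section*{Appendix: existence of the Lyapunov function}

Suppose that $R$ is the chain recurrent set and satisfies I. By the smooth form of Conley's theorem \cite{FKLZ}, there is a smooth $\ell$ with $b\ell>0$ outside $R$ and $d\ell=0$ on $R$. The set $\ell(R)$ is finite.

For $x\notin R$ choose $t$ with $a=\ell(\varphi_tx)\notin\ell(R)$. Choose a smooth nondecreasing $\vartheta$ with $\vartheta'(a)>0$ and $\vartheta'=0$ near $\ell(R)$. A small multiple $\ell_x$ of $\vartheta\circ\ell\circ\varphi_t$ satisfies $|\nabla\ell_x|^2\le b\ell_x$ on $V$ and $b\ell_x(x)>0$. A countable convex combination of these functions, with rapidly decreasing coefficients, gives a smooth $\ell_0$ such that $\Psi_{\ell_0}\ge0$ on $V$ and $\Psi_{\ell_0}>0$ outside $R$.

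Let $\ell_1$ be smooth, equal to $Q^*-Q$ near each torus and to $0$ near the other components. Near a torus, $\Psi_{\ell_1}=|\nabla_yS|^2+O(|y|^3)$; the construction of $Q$, $Q^*$ and $S$ did not use $\LL$. By the concavity of $\ell\mapsto\Psi_\ell$, the function $\LL=(1-\delta)\ell_0+\delta\ell_1$ satisfies II for small $\delta>0$.

\end{document}
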